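\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\I}{{\mathscr I}}
\newcommand{\J}{{\mathscr J}}
\newcommand{\N}{{\mathscr N}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\git}{/\!\!/}

\title[An equivariant parametric Oka principle for submersions]{An equivariant parametric Oka principle \\ for submersions with Oka fixed-point maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let a reductive complex Lie group $G$ with maximal compact subgroup $K$ act on a reduced Stein space $X$, and let $E\to X$ be an equivariant holomorphic submersion. We show that the inclusion of the holomorphic $G$-sections of $E$ into the continuous $K$-sections is a weak homotopy equivalence if, near each point $x$ with a closed orbit, the induced map of $G_x$-fixed points has the ordinary Oka property. Neither homogeneity nor ellipticity is assumed, and approximation and jet interpolation are included. It follows that an equivariant submersion satisfies the equivariant parametric Oka principle for liftings, with approximation, if and only if all its fixed-point maps have the Oka property. This proves the conjecture of Kutzschebauch, L\'arusson, and Schwarz on $G$-Oka manifolds, in its parametric form. As an application, a Stein $G$-manifold is $G$-Oka if and only if it is $G$-elliptic.
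\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:introduction}

\noindent
Let $K$ be a compact Lie group, and let its complexification $G=K^\C$ act holomorphically on a Stein space $X$ and on a complex space $E$ (throughout, complex spaces are reduced and second countable). Let $E\to X$ be a $G$-submersion, that is, an equivariant holomorphic submersion. Consider the inclusion
\[ \Gamma_\O(E)^G\hookrightarrow\Gamma_{\mathscr C}(E)^K \]
of the holomorphic $G$-sections into the continuous $K$-sections, both with the compact-open topology. Kutzschebauch, L\'arusson, and Schwarz \cite[Theorem 1.1]{KLS18} proved that it is a weak homotopy equivalence when $E$ is a bundle of homogeneous spaces. \textbf{The first goal} of this paper is to remove homogeneity.

A $G$-section takes points fixed by a subgroup $H$ to points fixed by $H$, so one expects a condition on the fixed-point maps $E^H\to X^H$ for reductive $H$. (These are submersions, as one sees by averaging fibre coordinates over a maximal compact subgroup of $H$.) Accordingly, a $G$-manifold $Y$ is called \textit{$G$-Oka} in \cite{KLS21} if $Y^H$ is Oka for every reductive closed subgroup $H$ of $G$. It is conjectured in \cite[Section 1]{KLS21} that equivariant maps from Stein $G$-manifolds to a $G$-Oka manifold satisfy the Oka principle with approximation and jet interpolation, even with parameters. \textbf{The second goal} is to prove this conjecture. We treat sections and maps together by considering liftings.

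We use the following terminology. Let $h:Y\to B$ be a holomorphic submersion of complex spaces, and fix a complete metric on $Y$ inducing its topology. Let $P_0\subset P$ be compact subsets of a Euclidean space and let $I=[0,1]$. A \textit{family} on $X$ is a continuous map $f:P\times X\to Y$ such that $h\circ f_p$ is holomorphic for every $p\in P$, where $f_p=f(p,\cdot)$. It is holomorphic, or equivariant, if every $f_p$ is. A \textit{deformation} of $f$ is a homotopy of families $f^s$, $s\in I$, with
\[ f^0=f,\qquad h\circ f^s=h\circ f,\qquad f^s_p=f_p\ \textrm{ for }p\in P_0. \]
The word \textit{near} means on a neighbourhood that does not depend on $p$ or $s$.

We say that $h$ has the \textit{Oka property} if the following holds for every pair $P_0\subset P$, Stein space $X$, and $\O(X)$-convex compact set $A\subset X$. If a family $f$ is holomorphic near $A$, and $f_p$ is holomorphic on $X$ for $p\in P_0$, then $f$ has deformations $f^s$, holomorphic near $A$ and arbitrarily close to $f$ on $P\times A$, such that $f^1$ is holomorphic on $X$. This is the usual parametric Oka property with interpolation omitted. Stratified fibre bundles with Oka fibres and stratified subelliptic submersions have it \cite[Corollary 1.2]{F-maps}. We say that $h$ has the Oka property over an open set $B_0\subset B$ if $h^{-1}(B_0)\to B_0$ has it.

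Here is the main result.

\begin{theorem} \label{thm:main}
Let $E\to X$ be a $G$-submersion over a Stein $G$-space $X$. Suppose that for every $x\in X$ with a closed orbit, $E^{G_x}\to X^{G_x}$ has the Oka property over a neighbourhood of $x$. Then $\Gamma_\O(E)^G\hookrightarrow\Gamma_{\mathscr C}(E)^K$ is a weak homotopy equivalence.
\end{theorem}

The submersion need not be a fibration, and stabilisers of orbits that are not closed play no role. Two special cases deserve mention.
\begin{itemize}
\item $E$ has an equivariant fibre-dominating spray. Since taking invariants of a reductive group $H$ is exact, the spray restricts to a fibre-dominating spray for $E^H\to X^H$. A homogeneous bundle in the sense of \cite{KLS18} has the spray $(e,v)\mapsto\exp(v)e$, with $v$ in the Lie algebra bundle of the automorphism bundle of its principal bundle. So Theorem \ref{thm:main} contains the main theorem of \cite{KLS18}.
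\item $E$ is an equivariantly locally trivial bundle: near each closed orbit it has the form $G\times^H(S\times F)\to G\times^H S$, where $S$ is a slice and $F$ is an $H$-manifold. Then the hypothesis just says that each $F^H$ is Oka.
\end{itemize}

Theorem \ref{thm:main} follows from a more precise statement.

\begin{theorem} \label{thm:precise}
Let $h:Y\to B$ be a $G$-submersion. Let $X$ be a Stein $G$-space, $A\subset X$ a $K$-invariant $\O(X)$-convex compact set, and $Z\subset X$ a $K$-invariant closed subvariety. Let $f$ be a $K$-equivariant family on $X$ that is holomorphic near $A$ and on $Z$, with $f_p$ holomorphic on $X$ for $p\in P_0$. Put $b=h\circ f$ and assume the following.
\begin{enumerate}
\item[(O)] For every $x\in X$ with a closed orbit, $Y^{G_x}\to B^{G_x}$ has the Oka property over a neighbourhood of $b(P\times\{x\})$.
\end{enumerate}
Then, for every $\epsilon>0$, there is a $K$-equivariant deformation $f^s$ of $f$ such that:
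\begin{enumerate}
\item[(a)] $f^1$ is holomorphic on $X$, and hence $G$-equivariant,
\item[(b)] $f^s$ is holomorphic near $A$ and $\epsilon$-close to $f$ on $P\times A$,
\item[(c)] $f^s=f$ on $P\times Z$.
\end{enumerate}
If $f$ is holomorphic near $Z$ and $\ell\geq0$ is an integer, we can also arrange that:
\begin{enumerate}
\item[(d)] $f^s$ is holomorphic near $Z$ and agrees with $f$ to order $\ell$ along $Z$.
\end{enumerate}
\end{theorem}

The fixed-point condition is also necessary, and only $K$ needs to act on the source.

\begin{theorem} \label{thm:characterisation}
For a $G$-submersion $h:Y\to B$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Y^H\to B^H$ has the Oka property for every reductive closed subgroup $H$ of $G$.
\item[(ii)] Conclusions {\rm (a)--(d)} hold for all Stein $K$-spaces $X$ and all $A$, $Z$, $f$ as in Theorem \ref{thm:precise}, with {\rm (O)} omitted.
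\item[(iii)] Conclusions {\rm (a)} and {\rm (b)} hold for all Stein $G$-spaces $X$ and all such $A$ and $f$, with $Z=\varnothing$.
\end{enumerate}
\end{theorem}

Taking $B$ to be a point, we obtain the conjecture.

\begin{corollary} \label{cor:conjecture}
A $G$-manifold $Y$ is $G$-Oka if and only if equivariant maps from Stein $G$-spaces to $Y$ satisfy the parametric Oka principle with approximation and jet interpolation. In that case, for every Stein $K$-space $X$, the inclusion of the holomorphic $K$-maps $X\to Y$ into the continuous $K$-maps is a weak homotopy equivalence.
\end{corollary}

The subject goes back to Heinzner and Kutzschebauch's equivariant version of Grauert's theorem \cite{HK}, on which \cite{KLS18} is built. Two later results come closest to ours. The main theorem of \cite{KLS21} treats maps from a Stein $G$-manifold $X$ to a $G$-Oka manifold, without parameters. It requires all stabilisers in $X$ to be finite or, giving up approximation and interpolation, $X$ to have a single slice type. The main theorem of \cite{KLS25} is parametric, includes interpolation and approximation, and allows any Stein $G$-space as the source, but the target must be a $G$-elliptic manifold. That is strictly stronger than being $G$-Oka: consider the product of a $G$-module and a nonelliptic Oka manifold \cite{Kus-nonelliptic}. Theorem \ref{thm:precise} contains both results.

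The proof uses no global sprays. Over a small open set in a stratum of the categorical quotient, the closed orbits form a subvariety $T\times G/H$, on which equivariant maps to $Y$ are ordinary maps to $Y^H$. An equivariant holomorphic map on this subvariety extends to a neighbourhood, and the group action then spreads it over the remaining orbits. We assemble these local solutions by induction on the strata, attaching small pieces cut out by invariant functions. Induction on strata is used in \cite{F-strat} and \cite{KLS21}, and extension along orbits is due to Heinzner \cite{Heinzner}. We attach pieces by the method of gluing local sprays of Gromov \cite{Gromov} and Forstneri\v c \cite[Sections 5.8, 5.9]{F-book}. For non-equivariant arguments that cut by half-spaces, see \cite{Kus-elliptic} and \cite{ADGWX}. The latter also contains the form of the contraction argument that we use, credited there to OpenAI.

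Section \ref{sec:preliminaries} collects background material and states two technical results, an extension theorem (Theorem \ref{thm:extension}) and a localisation theorem (Theorem \ref{thm:localisation}). The main proofs are in Section \ref{sec:proofs}. In Section \ref{sec:ellipticity} we show that Stein $G$-Oka manifolds are $G$-elliptic, and answer two questions from \cite{KLS25}.

\section{Preliminaries} \label{sec:preliminaries}

\noindent
The words \textit{invariant} and \textit{equivariant} refer to $K$, which acts trivially on parameter spaces. Subvarieties are closed. An invariant subvariety of a $G$-space is $G$-invariant, and an equivariant holomorphic map of $G$-spaces is $G$-equivariant. A \textit{cutoff function} for an invariant compact set is an invariant continuous function with values in $I$, equal to $1$ near the set and supported in a small neighbourhood of it.

Let $X$ be a Stein $G$-space with categorical quotient $\pi:X\to Q=X\git G$. We need the following facts.

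\begin{theorem} \label{thm:GIT}
{\rm (a)} \cite{Snow, Heinzner} The space $Q$ is Stein, and preimages of Stein open sets are Stein. Each fibre of $\pi$ contains a unique closed orbit. This orbit is a subvariety, has reductive stabilisers, and lies in the closure of every orbit in the fibre. The image of a closed $G$-invariant set is closed, and the image of an invariant subvariety $Z$ is a subvariety, isomorphic to $Z\git G$. Every compact subset of $Q$ is the image of a compact set.

{\rm (b)} \cite{Snow, Heinzner} If $Gx$ is closed and $H=G_x$, then $\pi(x)$ has arbitrarily small Stein neighbourhoods $V$ with $\pi^{-1}(V)\simeq G\times^HS$. Here $S\ni x$ is isomorphic to an $H$-subvariety of a saturated open subset of an $H$-module.

{\rm (c)} \cite{Roberts} For a $G$-module $W$, the sheaf $V\mapsto\O(\pi^{-1}(V),W)^K$ on $Q$ is coherent.

{\rm (d)} \cite{Heinzner} Every Stein $K$-space $X'$ is an invariant Runge open subset of a Stein $G$-space $(X')^\C$ with $GX'=(X')^\C$.
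\end{theorem}

\begin{theorem} \cite[Theorem 3.2.1]{F-book} \label{thm:Stein.nbhd}
Let $S$ be a Stein subvariety of a complex space. Let $C$ be a compact set that is holomorphically convex in some Stein open neighbourhood, with $C\cap S$ being $\O(S)$-convex. Then $C\cup S$ has a Stein neighbourhood.
\end{theorem}

The case $C=\varnothing$ is Siu's theorem \cite{Siu}. If $\Omega$ is a Stein open subset of a $K$-space, then $\bigcap_{k\in K}k\Omega$ is open and holomorphically convex, hence Stein \cite[Section 2.3]{KLS25}. So Stein neighbourhoods of invariant sets may be taken invariant. We also use the Bartle--Graves--Michael theorem: a continuous linear surjection of Fr\'echet spaces has a continuous right inverse taking $0$ to $0$ \cite[Chapter II]{BP}.

A compact subset of $X$ is \textit{admissible} if it is invariant and $\O(X)$-convex. An open set is \textit{Runge} if it contains the $\O(X)$-hull of each of its compact subsets; it is then Stein. Intersecting the $K$-translates of analytic polyhedra, we see that an admissible set has a basis of invariant Runge neighbourhoods, and hence a basis of admissible neighbourhoods.

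\begin{lemma} \label{lem:admissible}
Let $A\subset L$ be admissible and $Z$ be an invariant subvariety of $X$.
\begin{enumerate}
\item[(a)] $A\cup(Z\cap L)$ is admissible.
\item[(b)] $\pi(L)$ is $\O(Q)$-convex and $\pi(Z\cap L)=\pi(Z)\cap\pi(L)$.
\item[(c)] If $\Omega\supset L$ is open, then $G\Omega\supset\pi^{-1}(U)$ for a neighbourhood $U$ of $\pi(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in L\setminus(A\cup Z)$. Take $u,v\in\O(X)$ with $u(x)=v(x)=1$, $u|_Z=0$, and $|v|<1$ on $A$. For large $m$, $uv^m$ separates $x$ from $A\cup(Z\cap L)$. This proves (a).

Suppose that the closed orbit over $q\in Q$ misses $L$. By the Oka--Weil theorem for its ideal sheaf, there is $u\in\O(X)$ that vanishes on the orbit, with $|1-u|<\frac12$ on $L$. Averaging makes $u$ invariant, so $q$ is not in the hull of $\pi(L)$. Thus $L$ meets the closed orbit over every point of that hull. This gives (b), and shows that $\pi(L)$ misses the closed set $\pi(X\setminus G\Omega)$, which gives (c).
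\end{proof}

Next we describe how to move maps along orbits. Let $\mathfrak k$ be the Lie algebra of $K$ with the adjoint action, and let $\xi:X\to\mathfrak k$ be continuous and equivariant. For $s\in I$ put
\[ \gamma_s(x)=\exp(is\xi(x)),\qquad \phi_s(x)=\gamma_s(x)x. \]
For an equivariant map $f$ from an invariant open set $\Omega\subset X$ to a complex $G$-space, define an equivariant map on $\phi_s^{-1}(\Omega)$ by
\[ R_sf(x)=\gamma_s(x)^{-1}f(\phi_s(x)). \]
Although $\xi$ is only continuous, $R_s$ preserves holomorphic maps.

\begin{lemma} \label{lem:transport}
If $f$ is holomorphic, then so is $R_sf$, and $R_sf(x)=f(x)$ whenever $\phi_t(x)\in\Omega$ for all $t\in I$.
\end{lemma}

\begin{proof}
For fixed $x$, the holomorphic map $g\mapsto g^{-1}f(gx)$ on $\{g\in G:gx\in\Omega\}$ is constant on the cosets $Kg$. These are maximally totally real, so the map is locally constant. This proves the second statement. It also shows that $R_sf(x)=g_0^{-1}f(g_0x)$ for $x$ near $x_0$, where $g_0=\gamma_s(x_0)$.
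\end{proof}

Part (a) of the next lemma is orbit convexity in the sense of \cite{Heinzner}.

\begin{lemma} \label{lem:barycentre}
{\rm (a)} Let $\Omega$ be invariant and Runge and let $\eta\in\mathfrak k$. If $x$ and $\exp(i\eta)x$ lie in $\Omega$, then so does $\exp(is\eta)x$ for all $s\in I$.

{\rm (b)} Let $\Omega_0\subset\Omega_1$ be invariant and Runge, and let $X_j\subset G\Omega_j$, $j=0,1$, be invariant closed subsets of $X$. Then $\xi$ can be chosen so that $\phi_1(X_j)\subset\Omega_j$ and $\phi_s(X_j\cap\Omega_j)\subset\Omega_j$ for all $s\in I$ and $j=0,1$.
\end{lemma}

\begin{proof}
The symmetric space $K\backslash G$ is a Hadamard manifold on which $G$ acts on the right by isometries. Its geodesics are the curves $s\mapsto K\exp(is\eta)g$, and $\eta\mapsto K\exp(i\eta)$ is a diffeomorphism from $\mathfrak k$ onto it. If $A$ is admissible and $x\in X$, then the closed set
\[ A_x=\{Kg:gx\in A\} \]
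is geodesically convex. This follows from the three lines theorem, applied for $u\in\O(X)$ to the bounded function $\zeta\mapsto u(\exp(\zeta\eta)gx)$ on the strip $0\leq\operatorname{Im}\zeta\leq1$. Every compact subset of $\Omega$ lies in an admissible subset of $\Omega$, so (a) follows.

For (b), choose a locally finite open cover $(U_\alpha)$ of $X$ and $g_\alpha\in G$ such that $g_\alpha U_\alpha\subset\Omega_j$ whenever $U_\alpha$ meets $X_j$. This is possible because the $X_j$ are closed and $\Omega_0\subset\Omega_1$. Take a subordinate partition of unity $(\chi_\alpha)$ and define probability measures on $K\backslash G$ by
\[ \nu_x=\int_K\sum_\alpha\chi_\alpha(kx)\,\delta_{Kg_\alpha k}\,dk. \]
They depend continuously on $x$, with locally uniformly bounded supports, and $\nu_{kx}$ is the right translate of $\nu_x$ by $k^{-1}$. Let $K\exp(i\xi(x))$ be the barycentre of $\nu_x$. Barycentres are continuous, commute with isometries, and lie in every closed convex set containing the support \cite{Sturm}. So $\xi$ is continuous and equivariant. If $x\in X_j$, the points $g_\alpha kx$ with $kx\in\operatorname{supp}\chi_\alpha$ form a compact subset of $\Omega_j$, which lies in an admissible set $A\subset\Omega_j$. Then $\nu_x$ is supported in $A_x$, so $\phi_1(x)\in A$. The statement about $\phi_s$ now follows from (a).
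\end{proof}

Now fix a $G$-submersion $h:Y\to B$, a pair $P_0\subset P$, and a continuous map $b:P\times X\to B$ with every $b_p$ holomorphic and equivariant. From here on, all families are equivariant and lift $b$. On subspaces of $X$ we use the restriction of $b$, and on products $X\times T$ its pullback.

Let $A\subset L$ be admissible. A \textit{problem} for $(A,L)$ is a family $f$ on $X$ that is holomorphic near $A$, such that $f_p$ is holomorphic near $L$ for $p\in P_0$. An \textit{$\epsilon$-solution} is a deformation $f^s$ that is holomorphic near $A$ and $\epsilon$-close to $f$ on $P\times A$, with $f^1$ holomorphic near $L$. It is enough to construct $f^s$ near $L$, since we can then pass to
\begin{equation} \label{eq:cutoff}
f_p^{\chi(x)s}(x),
\end{equation}
where $\chi$ is a cutoff function for $L$. We call $(A,L)$ \textit{solvable} if every problem has an $\epsilon$-solution for every $\epsilon>0$. If $(A,M)$ and $(M,L)$ are solvable, then so is $(A,L)$. We call $X$ \textit{good} if all admissible pairs in $X\times T$ are solvable, for every Stein manifold $T$ with the trivial action.

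\begin{proposition} \label{prp:saturation}
Let $f$ be a problem for $(A,L)$. There are a family $f'$ on $X$ and open sets $U_0\supset\pi(A)$ and $U_1\supset\pi(L)$ such that:
\begin{itemize}
\item $f'$ is holomorphic on $\pi^{-1}(U_0)$,
\item $f'_p$ is holomorphic on $\pi^{-1}(U_1)$ for $p\in P_0$,
\item near $L$, there is a deformation from $f$ to $f'$ that is constant near $A$.
\end{itemize}
In particular, $(A,L)$ is solvable if $\pi(A)=\pi(L)$.
\end{proposition}

\begin{proof}
Take invariant Runge neighbourhoods $\Omega_0\subset\Omega_1$ of $A$ and $L$, such that $f$ is holomorphic on $\Omega_0$, and $f_p$ is holomorphic on $\Omega_1$ for $p\in P_0$. By Lemma \ref{lem:admissible}(c), we can choose $U_j$ with $X_j=\pi^{-1}(\overline U_j)\subset G\Omega_j$. Take $\xi$ from Lemma \ref{lem:barycentre}. By Lemma \ref{lem:transport}, the family $f'=R_1f$ and the homotopy $R_sf$ have the stated properties.
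\end{proof}

Let $Z\subset X$ be an invariant subvariety with ideal sheaf $\I_Z$, let $\ell\geq0$, and put $\J=\I_Z^{\ell+1}$. For families $f$ and $\hat f$, we write $f\equiv\hat f$ on an open set $U$ if $f$ is holomorphic on $U$ and agrees with $\hat f$ to order $\ell$ along $Z\cap U$. For $\ell=0$, agreement means that $f=\hat f$ on $P\times(Z\cap U)$. For $\ell>0$, it means that $\hat f$ is holomorphic near $Z\cap U$, and that $f_p$ and $\hat f_p$ have the same restriction to the subspace of $U$ defined by $\J$.

The next two theorems do not assume any Oka property. They are proved in Section~\ref{sec:proofs}.

\begin{theorem} \label{thm:extension}
Let $A\subset L$ be admissible and put $M=A\cup(Z\cap L)$.

{\rm (a)} Let $\hat f$ be a family that is holomorphic near $Z\cap L$. If $\ell=0$, it is enough that $\hat f|_Z$ be holomorphic near $Z\cap L$ in $Z$. Let $f$ be a family with $f=\hat f$ on $P\times Z$, $f\equiv\hat f$ near $A$, and $f_p\equiv\hat f_p$ near $M$ for $p\in P_0$. Then, for every $\epsilon>0$, there is a deformation $f^s$ of $f$, constant on $Z$ and $\epsilon$-close to $f$ on all of $P\times X$, with $f^s\equiv\hat f$ near $A$ and $f^1\equiv\hat f$ near $M$.

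{\rm (b)} If all admissible pairs in $Z$ are solvable, then $(A,M)$ is solvable in $X$.
\end{theorem}

\begin{theorem} \label{thm:localisation}
Suppose that every point of $Q\setminus\pi(Z)$ has arbitrarily small Stein neighbourhoods $V$ for which $\pi^{-1}(V)$ is good. Then every admissible pair $(A,L)$ with $Z\cap L\subset A$ is solvable, and the solutions of a problem $f$ can be chosen with $f^s\equiv f$ near $A$.
\end{theorem}

The hypothesis of Theorem \ref{thm:localisation} passes from $(X,Z)$ to $(X\times T,Z\times T)$. So if it holds with $Z=\varnothing$, then $X$ is good. In this sense, goodness is local over $Q$.

\section{Proofs of the main theorems} \label{sec:proofs}

\noindent
We first derive the theorems of the introduction from Theorems \ref{thm:extension} and \ref{thm:localisation}, and then prove those two.

\subsection{Proof of the Oka principle (Theorems \ref{thm:main}, \ref{thm:precise}, and \ref{thm:characterisation})}
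The main point is the following.

\smallskip\noindent
\textbf{Claim.} If (O) holds, then $X$ is good.
\smallskip

We first show how the claim implies Theorem \ref{thm:precise}. Condition (O) passes to invariant subvarieties and to the sets $\pi^{-1}(V)$, so by the claim the hypothesis of Theorem \ref{thm:localisation} holds. Put $\ell=0$ unless (d) is wanted. Choose an exhaustion of $X$ by admissible sets $L_j$, $j\geq0$, each in the interior of the next, such that $L_0$ is a neighbourhood of $A$ and $f$ is holomorphic near $L_0$.

Starting with $f_{(0)}=f$, we construct families $f_{(j)}$, equal to $f$ on $(P_0\times X)\cup(P\times Z)$, with $f_{(j)}\equiv f$ near $L_j$. Given $f_{(j)}$, put $M=L_j\cup(Z\cap L_{j+1})$. Theorem \ref{thm:extension}(a) deforms $f_{(j)}$ to a family that is $\equiv f$ near $M$. Theorem \ref{thm:localisation} deforms this family to one that is holomorphic near $L_{j+1}$, through families that are $\equiv f$ on a neighbourhood $U$ of $M$. Apply \eqref{eq:cutoff} to the second deformation, using a cutoff function $\chi$ for $L_{j+1}$ with $Z\cap\operatorname{supp}\chi\subset U$. The deformation is then constant on $Z$, and we let $f_{(j+1)}$ be its end.

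We can arrange that the deformation from $f_{(j)}$ to $f_{(j+1)}$ stays $2^{-j-2}\epsilon$-close to $f_{(j)}$ on $P\times L_j$. Run it on the interval $[1-2^{-j},1-2^{-j-1}]$. The resulting homotopy $f^s$ converges locally uniformly as $s\to1$ and satisfies (a)--(c). Since ideals of holomorphic germs are closed under locally uniform limits, $f^1\equiv f$ on $X$.

For (d), we still have to make the intermediate maps holomorphic near all of $Z$. View the homotopy as a single family $F_{(0)}$ for the parameter pair
\[ P_0'=(\{0,1\}\times P)\cup(I\times P_0)\ \subset\ P'=I\times P, \]
and put $\hat f_{(s,p)}=f_p$. Let $f$ be holomorphic on an open set $U'\supset A\cup Z$. For parameters in $P_0'$ we have $F_{(0)}\equiv\hat f$ on $U'$. For all parameters, $F_{(0)}\equiv\hat f$ near a small admissible neighbourhood $A_0\subset U'\cap L_0$ of $A$. Suppose that $F_{(j)}\equiv\hat f$ near an admissible set $A_j\subset U'\cap L_j$. Theorem \ref{thm:extension}(a) gives a family $F_{(j+1)}$, everywhere $2^{-j-2}\epsilon$-close to $F_{(j)}$ and unchanged over $P_0'$ and on $Z$, such that $F_{(j+1)}\equiv\hat f$ near an admissible neighbourhood $A_{j+1}\subset U'\cap L_{j+1}$ of $A_j\cup(Z\cap L_j)$. The uniform limit of the $F_{(j)}$ is $\equiv\hat f$ on the union of the interiors of the $A_j$, which contains $A\cup Z$. So it satisfies (a)--(d).

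Theorem \ref{thm:main} is the special case in which $h$ is $E\to X$, each $b_p$ is the identity, $A=Z=\varnothing$, and $P$ is a closed ball of any dimension with boundary $P_0$.

\smallskip
The \textbf{proof of the claim} has three steps.

\smallskip\noindent
\textit{Step 1: products with a closed orbit.} Let $H=(H\cap K)^\C$ and $X=T\times G/H$, where $T$ is a Stein manifold. Suppose that $b(P\times T\times\{eH\})$ lies in an open subset of $B^H$ over which $Y^H\to B^H$ has the Oka property. We show that $X$ is good. The product of $X$ with a Stein manifold has the same form, so it suffices to solve a problem $f$ for a pair $(A,L)$ in $X$. Here $Q=T$. We may replace $f$ by the family $f'$ of Proposition \ref{prp:saturation}, and by Lemma \ref{lem:admissible}(b) we may take $U_1$ to be Stein.

Let $\mathfrak m$ be the orthogonal complement of the Lie algebra of $H\cap K$ in $\mathfrak k$ for an invariant inner product. By Mostow's decomposition \cite{Mostow}, the map $K\times^{H\cap K}\mathfrak m\to G/H$, $[k,\eta]\mapsto k\exp(i\eta)H$, is a diffeomorphism. Put $\xi(t,k\exp(i\eta)H)=-\operatorname{Ad}(k)\eta$. Then
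\[ R_1f_p(t,gH)=g\,\varphi_p(t),\qquad \varphi_p(t)=f_p(t,eH)\in Y^{H\cap K}=Y^H. \]
By Lemma \ref{lem:transport}, $R_sf$ is a deformation on $\pi^{-1}(U_1)$, constant near $A$. The Oka property gives a deformation $\varphi^s$ of $\varphi$ on $U_1$, with values in $Y^H$, holomorphic near $\pi(A)$ and as close as we wish to $\varphi$ on $P\times\pi(A)$, such that $\varphi^1$ is holomorphic. Then $R_sf$ followed by $(t,gH)\mapsto g\,\varphi_p^s(t)$ solves the problem.

\smallskip\noindent
\textit{Step 2: constant isotropy type.} The \textit{isotropy type} of a point of $Q$ is the conjugacy class of the stabilisers of the closed orbit over it. Assume (O), and let $q$ be a smooth point of $Q$ near which the isotropy type is constant. We show that $\pi^{-1}(V)$ is good for arbitrarily small Stein neighbourhoods $V$ of $q$.

Choose $x$ in the closed orbit over $q$ so that $H=G_x$ equals $(H\cap K)^\C$. Write $\pi^{-1}(V)=G\times^HS$ as in Theorem \ref{thm:GIT}(b), with $V$ smooth and of constant isotropy type. The stabiliser of a point of $S$ with a closed orbit is contained in $H$ and conjugate to $H$, so it equals $H$. Hence the union of the closed orbits in $\pi^{-1}(V)$ is the subvariety $X^c=S^H\times G/H$, and $S^H=X^c\git G\simeq V$ is a Stein manifold. If $V$ is small enough, then $X^c$ is good by (O) and Step 1.

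Let $(A,L)$ be an admissible pair in $\pi^{-1}(V)\times T$ and put $M=A\cup((X^c\times T)\cap L)$. By Theorem \ref{thm:extension}(b), $(A,M)$ is solvable. By Lemma \ref{lem:admissible}(b), $M$ and $L$ have the same image in the quotient, so $(M,L)$ is solvable by Proposition \ref{prp:saturation}.

\smallskip\noindent
\textit{Step 3: induction.} As goodness is local, we may assume that $\dim Q$ is finite and argue by induction on it, the empty space being good. In the inductive step, again by locality and Theorem \ref{thm:GIT}(b), we may assume that $X$ is a subvariety of a saturated open subset of a smooth affine $G$-variety $N=G\times^HW$.

The isotropy types divide $N\git G$ into finitely many Zariski locally closed sets \cite{Luna}. The Zariski closure in $N\git G$ of an irreducible component of $Q$ is irreducible, so the isotropy type is constant on a dense Zariski open subset of it. Hence there is a nowhere dense subvariety $Q'$ of $Q$, containing the singular locus, outside which the isotropy type is locally constant. By induction, $X'=\pi^{-1}(Q')$ is good.

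Let $(A,L)$ be an admissible pair in $X\times T$ and put $M=A\cup((X'\times T)\cap L)$. Then $(A,M)$ is solvable by Theorem \ref{thm:extension}(b). By Step 2, Theorem \ref{thm:localisation} applies to the subvariety $X'\times T$ and shows that $(M,L)$ is solvable. This proves the claim, and with it Theorems \ref{thm:main} and \ref{thm:precise}.

\begin{proof}[Proof of Theorem \ref{thm:characterisation}]
(i)$\Rightarrow$(ii). Embed $X$ in $X^\C$ by Theorem \ref{thm:GIT}(d). Since $X$ is Runge, $A$ is admissible in $X^\C$. If $x\in Z$ and $\exp(i\eta)x\in X$, then the path $\exp(is\eta)x$ stays in $X$ by Lemma \ref{lem:barycentre}(a), and hence in $Z$ by the identity theorem. As $G=K\exp(i\mathfrak k)$, we get $GZ\cap gX=gZ$ for all $g\in G$. So $GZ$ is a subvariety of $X^\C$.

Apply Lemma \ref{lem:barycentre}(b) in $X^\C$ with $\Omega_1=X$ and $X_1=X^\C$, with $\Omega_0$ a Runge neighbourhood of $A$ on which $f$ is holomorphic, and with $X_0\subset\Omega_0$ a compact neighbourhood of $A$. Now use Lemma \ref{lem:transport} in $X^\C$ and in $GZ$. It shows that $R_1f$ is a family on $X^\C$, lifting $R_1b$, that satisfies the hypotheses of Theorem \ref{thm:precise} for $A$ and $GZ$. It also shows that $R_sf$ is a deformation of $f$ on $X$, constant near $A$ and on $Z$. If $f$ is holomorphic near $Z$, then $R_1f$ is holomorphic near $GZ$ and $R_sf$ is constant near $Z$. Follow $R_sf$ by the restriction to $X$ of the deformation of $R_1f$ given by Theorem \ref{thm:precise}.

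(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). After conjugation, $H=(H\cap K)^\C$. Let $\varphi$ be a family in $Y^H$ on a Stein space $T$, as in the definition of the Oka property, with compact set $C\subset T$. Apply (iii) to the family $(t,gH)\mapsto g\,\varphi_p(t)$ on $T\times G/H$, taking $A$ to be the hull of $C\times K/(H\cap K)$, which lies in $C\times G/H$. The restriction of the resulting deformation to $T\times\{eH\}$ has values in $Y^{H\cap K}=Y^H$ and is as required.
\end{proof}

\begin{remark}
It is essential that $G$, and not only $K$, acts on the target. Let $K=S^1$ act by scalars on $X=\C^*$ and on the complement $Y$ of the closed unit ball in $\C^2$. The action on $Y$ is free and $Y$ is Oka \cite{Kus-complements}, so all the fixed-point manifolds are Oka. There is a continuous $K$-map $X\to Y$, namely $z\mapsto(2z/|z|,0)$. There is no holomorphic one, since it would have the form $z\mapsto zv$ with $v\in\C^2$.
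\end{remark}

\subsection{Proof of the extension theorem (Theorem \ref{thm:extension})}
We begin by reducing local questions about families to questions about maps into a $K$-module. Let $\Lambda\subset P\times X$ be compact and invariant, and let $f:\Lambda\to Y$ be a continuous equivariant lifting of $b$. A \textit{chart} along $f$ consists of a finite-dimensional $K$-module $W$ and continuous equivariant maps $\iota(p,x,y)\in W$ and $r(p,x,w)\in Y$. The map $\iota$ is defined on an open neighbourhood of the graph of $f$ in $P\times X\times Y$, and $r$ on an open subset of $P\times X\times W$. We require that
\[ h(r(p,x,w))=b_p(x),\qquad r(p,x,\iota(p,x,y))=y\ \textrm{ if }h(y)=b_p(x). \]
We omit $p$ and $x$ from the notation when possible, so $r(\iota(f))=f$.

\begin{lemma} \label{lem:chart}
{\rm (a)} There is a chart along $f$.

{\rm (b)} Suppose that for each $p$, the graph of $f_p$ has a Stein neighbourhood in $X\times Y$. Then there is a chart for which $W$ is complex and $\iota$ and $r$ are holomorphic for fixed $p$. Moreover, there is a continuous equivariant map $\lambda(p,x,w,y)\in W$, defined near the graph of $r$ and holomorphic for fixed $p$, such that
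\[ \lambda(w,r(w))=w,\qquad r(\lambda(w,y))=y\ \textrm{ if }h(y)=b_p(x). \]
\end{lemma}

We call a chart as in (b) \textit{holomorphic}.

\begin{proof}
We prove (b) first. Let $\mathscr T$ be the vertical tangent bundle of $X\times Y\to X\times B$, and let $d$ denote the vertical derivative. Let $\Sigma_p$ be the graph of $f_p$. Take invariant Stein neighbourhoods $V\Subset V'$ of $\Sigma_p$. The $K$-finite functions are dense in $\O(V')$, so equivariant holomorphic maps from $V'$ to $K$-modules separate points and vertical tangent vectors. By compactness, a finite direct sum $\iota_V:V'\to W_V$ of such maps is injective on the intersection of $V$ with each fibre of $X\times Y\to X\times B$, with $d\iota_V$ injective on $V$. By Theorem B and averaging, $d\iota_V$ has an equivariant holomorphic left inverse $a_V:V\times W_V\to\mathscr T|_V$.

As $\Lambda$ is compact, $V$ contains $\Sigma_{p'}$ for $p'$ near $p$. So there are finitely many such $(V_j,W_j,\iota_j,a_j)$ and continuous real functions $\chi_j$ on $P$, with $\sum\chi_j^2=1$ and $\Sigma_p\subset V_j$ for $p\in\operatorname{supp}\chi_j$. Put $W=\bigoplus W_j$. Near the graph of $f$, define
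\[ \iota=(\chi_j(p)\iota_j)_j,\qquad a\big((w_j)_j\big)=\sum_j\chi_j(p)a_j(w_j). \]
Then $a\circ d\iota$ is the identity, so $\N=\ker a$ is a vector bundle. Consider the map
\[ \Theta:\N\to P\times X\times B\times W,\qquad (p,x,y,n)\mapsto(p,x,h(y),\iota(p,x,y)+n). \]
Along the zero section, its derivative on the fibres over $P\times X\times B$ is an isomorphism. By the inverse function theorem with parameters, $\Theta$ is there a local homeomorphism, locally biholomorphic for fixed $p$. It is injective on the zero section over the graph of $f$, which is compact. So it restricts to an open embedding of an invariant neighbourhood $\N'$ of that set.

Let $r(p,x,w)$ be the $Y$-component of $(\Theta|_{\N'})^{-1}(p,x,b_p(x),w)$. Put
\[ \lambda(p,x,w,y)=w-d\iota\big(a(w-\iota)\big), \]
with $\iota$, $d\iota$, and $a$ evaluated at $(p,x,y)$. Then $\lambda-\iota\in\ker a$, and $\lambda=w$ when $y=r(w)$. Near the graph of $r$ we therefore have $(p,x,y,\lambda-\iota)\in\N'$, so $r(\lambda)=y$ if $h(y)=b_p(x)$. Finally, restrict $\iota$ to the set where $(p,x,y,0)\in\N'$.

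For (a), let $V$ be a relatively compact invariant neighbourhood of $\bigcup_p\Sigma_p$. In place of holomorphic functions, use continuous real functions with continuous vertical derivatives of all orders. These can be approximated by $K$-finite ones, by convolution over $K$. This gives $\iota=\iota_V$. Let $a$ be the orthogonal projection onto the image of $d\iota$, for an invariant inner product, followed by the inverse of $d\iota$. Then construct $r$ as before.
\end{proof}

\begin{corollary} \label{cor:HEP}
Let $f$ be a family on $X$ and $C\subset X$ be compact and invariant. Every equivariant homotopy of $f|_{P\times C}$ through liftings of $b$ that is constant over $P_0$ extends to a deformation of $f$.
\end{corollary}

\begin{proof}
Let $C'$ be an invariant compact neighbourhood of $C$. The homotopy and $f$ define a lifting on
\[ (I\times P\times C)\cup(\{0\}\times P\times C')\cup(I\times P_0\times C'). \]
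Take a chart along it, with parameter space $I\times P$. Compose the lifting with $\iota$, extend by Tietze's theorem, average over $K$, and compose with $r$. This gives a deformation near $C$. Now use \eqref{eq:cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
(a) Let $\Omega$ be a small invariant Stein neighbourhood of $M$. For each $p$, the graph of $f_p$ over $Z\cap\Omega$ is a Stein subvariety of $\Omega\times Y$. By Siu's theorem, applied to the graph over a Stein neighbourhood of $A$, the graph over $A$ is holomorphically convex in a Stein open set. By Theorem \ref{thm:Stein.nbhd}, the graph over $M$ has a Stein neighbourhood. So there is a holomorphic chart along $f|_{P\times M}$.

Shrink $\Omega$ so that $u=\iota(f)$ is defined on $P\times\Omega$ and $f_p\equiv\hat f_p$ on $\Omega$ for $p\in P_0$. Fix a compact neighbourhood $M'\subset\Omega$ of $M$. Choose $\delta>0$ such that $r(u+w)$ is defined and $\epsilon$-close to $f$ on $P\times M'$ whenever $|w|\leq2\delta$. By Theorem B and averaging, the map of Fr\'echet spaces
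\begin{equation} \label{eq:restriction}
\O(\Omega,W)^K\to\Gamma(\Omega,(\O/\J)\otimes W)^K
\end{equation}
is surjective. Let $\E$ be a continuous right inverse with $\E(0)=0$. The maps $\iota(\hat f_p)$ define elements $\bar u_p$ of the target, depending continuously on $p$.

Fix $p'\in P$. Near $A$, $u_{p'}-\E(\bar u_{p'})$ is a section of $\J\otimes W$. By the Oka--Weil theorem for coherent sheaves and averaging, it is $\delta$-close on $A$ to an element $n$ of the kernel of \eqref{eq:restriction}. Then $\E(\bar u_p)+n$ lifts $\bar u_p$ and is $\delta$-close to $u_p$ on $A$ for all $p$ near $p'$. A partition of unity on $P$ gives lifts $v'_p$ with this property for all $p$, depending continuously on $p$.

For $p\in P_0$, $u_p-v'_p$ lies in the convex set of elements of the kernel that are smaller than $\delta$ on $A$. By Dugundji's theorem \cite[Chapter II]{BP}, this map from $P_0$ to the convex set extends continuously to $P$. Adding the extension to $v'$, we get lifts $v_p$ of $\bar u_p$ with $v_p=u_p$ for $p\in P_0$ and $|v-u|<2\delta$ on $P\times A$. Since $v=u$ on $Z\cap\Omega$, the inequality holds near $M$. Take a cutoff function $\chi$ for $M$, supported in the part of $M'$ where it holds. Then
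\[ f^s=r\big(u+s\chi(v-u)\big), \]
extended by $f$, is the required deformation.

(b) Let $f$ be a problem for $(A,M)$. It is also a problem for a pair $(A_1,M_1)$ of admissible neighbourhoods of $A$ and $M$. By Siu's theorem, there is a holomorphic chart along $f|_{P\times A_1}$. Choose an invariant Stein neighbourhood $\Omega\subset A_1$ of $A$ and an invariant compact neighbourhood $A_2\subset\Omega$ of $A$. Let $\E$ be a continuous right inverse of \eqref{eq:restriction} for $\J=\I_Z$, with $\E(0)=0$.

Let $\bar f^s$ be a $\delta$-solution of the problem $f|_Z$ for $(Z\cap A_1,Z\cap M_1)$. If $\delta$ is small, then
\[ r\Big(\iota(f)+\E\big(\iota(\bar f^s)-\iota(f)|_Z\big)\Big) \]
is defined and as close to $f$ as we wish on $P\times A_2$. It is holomorphic near $A$, equals $\bar f^s$ on $Z\cap A_2$, and equals $f$ if $s=0$ or $p\in P_0$. Together with $\bar f^s$, it defines a homotopy on $A_2\cup(Z\cap M_1)$, which extends to a deformation $f^s$ on $X$ by Corollary \ref{cor:HEP}. To finish, apply (a) to $f^1$, with $\ell=0$ and $\hat f=f^1$.
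\end{proof}

\subsection{Proof of the localisation theorem (Theorem \ref{thm:localisation})}
The first lemma divides the passage from $A$ to $L$ into small steps. The second carries out one step.

\begin{lemma} \label{lem:cutting}
Let $D_*\subset D$ be compact convex sets in $\C^n$ and $O_*$ be a neighbourhood of $D_*$. Let $\mathscr V$ be a cover of $D\setminus D_*$ by open sets disjoint from $D_*$. Then there are sets $D=D_0\supset D_1\supset\dots\supset D_m$ with $D_*\subset D_m\subset O_*$, and real affine functions $\tau_j$, such that $D_{j+1}=D_j\cap\{\tau_j\leq0\}$ and $D_j\cap\{\tau_j\geq0\}$ lies in a member of $\mathscr V$.
\end{lemma}

\begin{proof}
Let $\mathscr D$ be the collection of sets obtained from $D$ by finitely many such cuts. A cut that is allowed for a set is allowed for its subsets, so $\mathscr D$ is closed under finite intersections. By compactness, it suffices to show that $D_\infty=\bigcap\mathscr D$, which contains $D_*$, equals $D_*$.

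Suppose not. Since $D_\infty$ is the closed convex hull of its exposed points, it has an exposed point $z\notin D_*$. Take $O\in\mathscr V$ containing $z$. There is an affine function $\tau$ with $\tau(z)>0$ and $D_\infty\cap\{\tau\geq0\}\subset O$. By compactness, $D'\cap\{\tau\geq0\}\subset O$ for some $D'\in\mathscr D$. Then $D'\cap\{\tau\leq0\}$ belongs to $\mathscr D$ and omits $z$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:gluing}
Let $\Phi$ be a closed embedding of $Q$ into the unit polydisc $\D^n$ and put $\Psi=\Phi\circ\pi$. Let $D\subset\D^n$ be compact and convex, and let $L$ be admissible with $\pi(L)=\Phi^{-1}(D)$. For a real affine function $\tau$, put $L^\pm=L\cap\{\pm\tau\circ\Psi\geq0\}$. Suppose that $\pi(L^+)$ lies in a Stein open set $V\subset Q$, such that $\pi^{-1}(V)$ is good and some invariant function $\theta\in\Gamma(X,\J)$ has no zeros on $\pi^{-1}(V)$. Then every problem $f$ for $(L^-,L)$ has, for every $\epsilon>0$, an $\epsilon$-solution with $f^s\equiv f$ near $L^-$.
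\end{lemma}

\begin{proof}
Put $C=L^+\cap L^-$ and $\Lambda=(P\times L^-)\cup(P_0\times L)$. The sets $L^\pm$ and $C$ are admissible. By Siu's theorem, there is a holomorphic chart along $f|_\Lambda$. Put $u=\iota(f)$ near $\Lambda$.

\smallskip\noindent
\textit{A local spray.} By Theorem \ref{thm:GIT}(c) and Theorem A, finitely many equivariant holomorphic maps $\sigma_1,\dots,\sigma_N:X\to W$ generate the sheaf of all such maps near $\pi(C)$. Multiplying them by $\theta$, we may assume that they are sections of $\J\otimes W$. Write $\sigma(x)t=\sum t_j\sigma_j(x)$ for $t\in\C^N$, let $G$ act trivially on $\C^N$, and put $w=u+\sigma t$.

Let $\chi$ be a cutoff function for $\Lambda\times\{0\}$ in $P\times X\times\C^N$ with small support. Then $F=r(u+\chi\sigma t)$, extended by $f$, is a family on $X\times\C^N$ that equals $f$ for $t=0$. For a small polydisc $\Delta$ about $0$, we have $F=r(w)$ near $\Lambda\times\overline\Delta$. Choose admissible neighbourhoods $C_1\subset L_1$ of $C$ and $L^+$ in $\pi^{-1}(V)$, so small that $w$ is holomorphic and $F=r(w)$ near $C_1\times\overline\Delta$, and $F$ is a problem for $(C_1\times\overline\Delta,L_1\times\overline\Delta)$. Since $\pi^{-1}(V)$ is good, this problem has a $\delta$-solution $F^s$ for every $\delta>0$. The sets and operators chosen below do not depend on $\delta$.

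\smallskip\noindent
\textit{The transition map.} Let $\Omega\subset C_1$ be an invariant Runge neighbourhood of $C$. We have $\pi(C)=\Phi^{-1}(D\cap\{\tau=0\})$. By Lemma \ref{lem:admissible}(c), there is a convex open neighbourhood $O\Subset\D^n$ of $D\cap\{\tau=0\}$ such that $\Psi^{-1}(\overline O)\subset G\Omega$ and the $\sigma_j$ generate over $\Phi^{-1}(O)$. Lemmas \ref{lem:transport} and \ref{lem:barycentre}, with $\Omega_j=\Omega$ and $X_j=\Psi^{-1}(\overline O)$, give a continuous linear map
\[ R_1:\O(\Omega\times\Delta,W)^K\to\O(\Psi^{-1}(O)\times\Delta,W)^K \]
that does not change values over the neighbourhood $\Omega'=\Omega\cap\Psi^{-1}(O)$ of $C$. Next, the continuous linear map
\[ \O(O\times\Delta,\C^N)\to\O(\Psi^{-1}(O)\times\Delta,W)^K,\qquad c\mapsto\sigma(x)\,c(\Psi(x),t), \]
is surjective. Indeed, without the factor $\Delta$ this follows from Theorem B, and the completed tensor product with the nuclear space $\O(\Delta)$ preserves surjections of Fr\'echet spaces \cite[Proposition 43.9]{Treves}. Let $\E$ be a continuous right inverse with $\E(0)=0$. For small $\delta$, put
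\[ c_p^s=\E R_1\big(\lambda(w_p,F_p^s)-w_p\big)\in\O(O\times\Delta,\C^N). \]
This depends continuously on $(s,p)$, vanishes if $s=0$ or $p\in P_0$, and tends to $0$ uniformly in $(s,p)$ as $\delta\to0$. Since $r(\lambda(w,F^s))=F^s$, we have
\begin{equation} \label{eq:transition}
F_p^s(x,t)=r\Big(u_p(x)+\sigma(x)\big(t+c_p^s(\Psi(x),t)\big)\Big),\qquad x\in\Omega',\ t\in\Delta.
\end{equation}
The gluing problem has now been moved to convex sets in $\C^n$, with no group action.

\smallskip\noindent
\textit{Splitting.} Choose a smoothly bounded strongly convex open neighbourhood $D'$ of $D$ and $\eta>0$ such that the sets $D^\pm=D'\cap\{\pm\tau>-\eta\}$ satisfy $D^+\cap D^-\Subset O$. There are bounded linear operators
\[ S^\pm:H^\infty(D^+\cap D^-,\C^N)\to H^\infty(D^\pm,\C^N),\qquad S^-v-S^+v=v. \]
Namely, let $\beta$ be a smooth function of $\tau$, equal to $0$ for $\tau\leq-\eta/2$ and to $1$ for $\tau\geq\eta/2$. Let $S$ be a linear solution operator for $\bar\partial$ on $D'$ that is bounded in the supremum norm (see \cite[Section 5.8]{F-book}). Put $S^-v=\beta v-S(v\bar\partial\beta)$ and $S^+v=(\beta-1)v-S(v\bar\partial\beta)$.

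Fix a closed ball about $0$ in $H^\infty(D^+\cap D^-,\C^N)$ on which $S^+v$ takes values in $\frac12\Delta$. For small $\delta$, the Cauchy estimates show that $v\mapsto c_p^s(\cdot,S^+v)$ is a contraction of this ball, uniformly in $(s,p)$. Let $v_p^s$ be its fixed point and put $\alpha^\pm=S^\pm v_p^s$. Then
\begin{equation} \label{eq:splitting}
\alpha^-=\alpha^++c_p^s(\cdot,\alpha^+)\quad\textrm{on }D^+\cap D^-.
\end{equation}
The maps $\alpha^\pm$ depend continuously on $(s,p)$, vanish if $s=0$ or $p\in P_0$, and tend to $0$ uniformly as $\delta\to0$. Define
\[ f_p^s(x)=\begin{cases} r\big(u_p(x)+\sigma(x)\alpha^-(\Psi(x))\big) & \textrm{near }L^-,\\ F_p^s\big(x,\alpha^+(\Psi(x))\big) & \textrm{near }L^+.\end{cases} \]
By \eqref{eq:transition} and \eqref{eq:splitting}, the two formulas agree near $C$, so they define a deformation of $f$ near $L$. It is equivariant because $\Psi$ is invariant. The first formula shows that $f^s\equiv f$ near $L^-$, and that $f^s$ is $\epsilon$-close to $f$ on $P\times L^-$ when $\delta$ is small. The second shows that $f^1$ is also holomorphic near $L^+$.
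\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localisation}]
Let $f$ be a problem for $(A,L)$. We may replace it by the family $f'$ of Proposition \ref{prp:saturation}. By Lemma \ref{lem:admissible}(b), $\pi(A)$ has an $\O(Q)$-convex compact neighbourhood $A^*\subset U_0$, and $\pi(Z)\cap\pi(L)\subset\pi(A)$. Shrink $U_1$ so that $\pi(Z)\cap U_1\subset A^*$.

Since $\pi(L)$ is $\O(Q)$-convex, there is a holomorphic map $\Phi:Q\to\C^n$ that embeds a neighbourhood $U\Subset U_1$ of $\pi(L)$ as a closed subvariety of $\D^n$. For each $q\in\overline U\setminus U_0$, some function in $\O(Q)$ has larger modulus at $q$ than anywhere on $A^*$. We add finitely many of these functions to the components of $\Phi$, scaled to have modulus less than $\frac12$ on $U$. In this way we arrange that $\Phi(\overline U\setminus U_0)$ misses the convex hull of $\Phi(A^*)$. Let $D\subset\D^n$ be a closed polydisc containing $\Phi(\pi(L))$, and let $D_*$ be its intersection with that convex hull.

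Now replace $X$ by $\pi^{-1}(U)$, which preserves the hypothesis of the theorem, and put $\Psi=\Phi\circ\pi$. Then:
\begin{itemize}
\item $f_p$ is holomorphic on $X$ for $p\in P_0$,
\item $f$ is holomorphic on $\Psi^{-1}(O_*)$ for an open neighbourhood $O_*$ of $D_*$,
\item $\Psi(A)\subset D_*$ and $\Psi(Z)\cap D\subset D_*$.
\end{itemize}
By Theorem \ref{thm:GIT}(a), we can enlarge $L$ to an admissible set with $\pi(L)=\Phi^{-1}(D)$.

Every $z\in D\setminus D_*$ has an open neighbourhood, disjoint from $D_*$, whose preimage under $\Phi$ lies in a set $V$ as in Lemma \ref{lem:gluing}. Indeed, if $z\notin\Phi(Q)$, we can take $V$ empty. If $z=\Phi(q)$, then $q\notin\pi(Z)$. We then use the hypothesis of the theorem and take $\theta=(\varphi\circ\pi)^{\ell+1}$, where $\varphi\in\O(Q)$ vanishes on $\pi(Z)$ but not at $q$.

Apply Lemma \ref{lem:cutting} to the cover by these neighbourhoods and put $L_j=L\cap\Psi^{-1}(D_j)$. Then $A\subset L_m$, and $f$ is holomorphic near $L_m$. Applying Lemma \ref{lem:gluing} to the pairs $(L_m,L_{m-1}),\dots,(L_1,L_0)$ in turn, with $\epsilon/m$ in place of $\epsilon$, gives the required solution.
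\end{proof}

\section{Equivariant ellipticity} \label{sec:ellipticity}

\noindent
A $G$-manifold $Y$ is \textit{$G$-elliptic} if there is a holomorphic $G$-map to $Y$ from the total space of a holomorphic $G$-vector bundle on $Y$, which is the identity on the zero section and a submersion at the origin of each fibre. Such a manifold is $G$-Oka \cite[Proposition 3.2]{KLS21}. For Stein $Y$, the converse was known when all stabilisers are finite \cite[Remark 1.2(b)]{KLS25}. Theorem \ref{thm:precise} removes this restriction and gives two more characterisations. For (ii) below, compare \cite[Appendix A]{Kus-implicit}. Condition (iii) is an equivariant homotopy Runge property. In \cite{KLS21}, such a property is derived from $G$-ellipticity and conjectured to hold for $G$-Oka manifolds.

\begin{theorem} \label{thm:elliptic}
For a $G$-manifold $Y$, the following are equivalent.
\begin{enumerate}
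\item[(i)] $Y$ is $G$-Oka.
\item[(ii)] For every holomorphic $G$-map $f$ from a Stein $G$-manifold to $Y$, there is a holomorphic $G$-map $f^*TY\to Y$ that equals $f$ on the zero section and whose fibre derivative there is the identity.
\item[(iii)] For every invariant Runge open subset $\Omega$ of a Stein $G$-manifold $X$, the closure of $\O(X,Y)^G|_\Omega$ in $\O(\Omega,Y)^K$ is a union of path components.
\end{enumerate}
If $Y$ is Stein, these conditions hold if and only if $Y$ is $G$-elliptic.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\Sigma$ be the graph of $f:X\to Y$, and let $V$ be an invariant Stein neighbourhood of $\Sigma$. The bundle $E=f^*TY$ is the normal bundle of $\Sigma$. Pull it back to $V$. The identity of $E$ is a section of $(\I_\Sigma/\I_\Sigma^2)\otimes E$, which lifts, by Theorem B and averaging, to an invariant section of $\I_\Sigma\otimes E$ on $V$. Viewed as a map $V\to E$ over $X$, this section takes a neighbourhood of $\Sigma$ biholomorphically onto an invariant neighbourhood $E'$ of the zero section. Its inverse gives an equivariant holomorphic map $E'\to Y$ with the required $1$-jet. Precompose this with a continuous equivariant radial map $E\to E'$ that is the identity near the zero section. Now apply Theorem \ref{thm:precise} on the Stein $G$-manifold $E$, with $Z$ the zero section and $\ell=1$.

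(i)$\Rightarrow$(iii). Let $f_t$, $t\in I$, be a path in $\O(\Omega,Y)^K$ with $f_0$ in the closure. Let $A\subset\Omega$ be admissible, with an admissible neighbourhood $A_1\subset\Omega$, and take a chart along $f_0|_{A_1}$. If $f\in\O(X,Y)^G$ is close enough to $f_0$ on $A_1$, then $r((1-t)\iota(f)+t\iota(f_0))$ joins $f$ to $f_0$ on $A_1$. Following this path by $f_t$ and using \eqref{eq:cutoff}, we obtain a continuous $K$-map $X\to Y$ that equals $f_1$ near $A$. By Theorem \ref{thm:precise}, $f_1$ is a uniform limit on $A$ of maps in $\O(X,Y)^G$.

For the converses, let $H$ be reductive and take $X=T\times G/H$, so that holomorphic $G$-maps $X\to Y$ are the same as holomorphic maps $T\to Y^H$. Restricting the map in (ii) to the $H$-fixed vectors over $T\times\{eH\}$ gives a dominating spray over any holomorphic map $T\to Y^H$. Then $Y^H$ is Oka by \cite{Kus-elliptic}. If (iii) holds, take $T=\C^n$ and $\Omega=O\times G/H$ with $O$ convex. Every holomorphic map $O\to Y^H$ is joined by a path to a constant map, so it is a limit of entire maps. Thus $Y^H$ has the convex approximation property and is Oka.

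Finally, if $Y$ is Stein, (ii) applied to the identity map shows that $Y$ is $G$-elliptic.
\end{proof}

The following corollary answers the questions in Remark 1.2(e) and at the end of Section~3 of \cite{KLS25}.

\begin{corollary}
{\rm (a)} The Koras--Russell cubic $\{x+x^2y+s^2+t^3=0\}\subset\C^4$ is $\C^*$-elliptic for the action $\zeta\cdot(x,y,s,t)=(\zeta^6x,\zeta^{-6}y,\zeta^3s,\zeta^2t)$.

{\rm (b)} A Stein $\C^*$-manifold $Y$ that is $H$-elliptic for every finite subgroup $H$ of $\C^*$ is $\C^*$-elliptic.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:elliptic}, it suffices to know that the manifolds are $\C^*$-Oka. For (a), this is shown in \cite[Remark 1.2(e)]{KLS25}. In (b), $Y^H$ is Oka for every finite $H$. Let $C$ be a component of $Y^{\C^*}$. The weights of $\C^*$ on the normal bundle of $C$ are constant and nonzero. If the order of a finite subgroup $H$ exceeds their absolute values, then $C$ is a component of $Y^H$, so $C$ is Oka.
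\end{proof}

\end{document}
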